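\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\GHP}{\mathrm{d}_{\mathrm{GHP}}}
\newcommand{\BL}{\mathrm{d}_{\mathrm{BL}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\convdis}{\xrightarrow{\ \mathrm{d}\ }}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mf}{\mathsf{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
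\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Kemp's supertrees in arbitrary dimension]{Kemp's supertrees in arbitrary dimension:\\ scaling limits and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stufler proved that Kemp's $d$-dimensional binary trees with $n$ vertices have a Poisson--Dirichlet scaling limit when $d$ is fixed. We find the limit over the whole range $d\le n$, together with the exact order of the approximation error. This order is $n^{-2^{-d}}$ for fixed $d$ and becomes logarithmic once $d$ exceeds $\log_2\log n$. We also determine the limits of multidimensional simply generated trees with critical stable levels, in any dimension and without restrictions on the indices. This produces new limit spaces in which several levels are visible.
\end{abstract}

\maketitle

\section{Introduction and main result}

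Hierarchical data structures are often trees whose vertices hold further trees. Such objects are known as supertrees, and the number of nested levels is their dimension. Kemp~\cite{Kemp93} introduced the following basic model. Let $\cF_1$ be the class of non-empty binary trees, in which every child is designated as left or right. For $d\ge2$, a member of $\cF_d$ arises from a member of $\cF_1$ by linking each vertex, via a new edge, to the root of its own member of $\cF_{d-1}$. Kemp showed that for fixed $d$ the number $f_{d,n}$ of $n$-vertex trees in $\cF_d$ satisfies
\begin{equation}\label{eq:kemp}
f_{d,n}\sim \frac{4^{1-2^{-d}}}{|\Gamma(-2^{-d})|}\,4^n n^{-1-2^{-d}}.
\end{equation}

The shape of a uniformly chosen such tree $\mF_{d,n}$ was found by Stufler~\cite{St23}. Let $V_1>V_2>\dots$ follow the Poisson--Dirichlet law $\PD(\alpha,\theta)$ of~\cite{PY}. Take independent rooted measured spaces with law $L$, give the $i$th one mass $V_i$, multiply its distances by $V_i^s$, and identify all roots. The result is denoted by $\cS(\alpha,\theta,s,L)$. With $L_{\mathrm{Br}}$ the law of the tree coded by a standard Brownian excursion~\cite{Al}, put
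\[
\cS_d=\cS(1/2,-2^{-d},1/2,L_{\mathrm{Br}}),\qquad \cS_\infty=\cS(1/2,0,1/2,L_{\mathrm{Br}}).
\]
Then \cite[Thm.~1.1]{St23} states that for fixed $d\ge2$
\begin{equation}\label{eq:stufler}
2^{-3/2}n^{-1/2}\,\mF_{d,n}\convdis\cS_d
\end{equation}
in the rooted Gromov--Hausdorff--Prokhorov sense. The proof rests on limit theorems for Gibbs partitions~\cite{StGibbs}, see also~\cite{BKW}. These were extended in~\cite{St26} and applied there to graphs and permutations of fixed dimension. The arguments proceed by induction on $d$. To our knowledge, neither a rate in~\eqref{eq:stufler} nor a limit for growing $d$ has been obtained before.

We settle both questions. Each level contains at least one vertex, so the natural size parameter is
\[
m=n-d+1 .
\]
It is convenient to count levels from the outside. The last level has \emph{rank} $1$, and the level of the root has rank $d$. Let $N_j$ be the number of vertices of rank $j$, with $N_j=1$ for $j>d$. Then $N_1\ge N_2\ge\dots$, and rank $j$ consists of $N_{j+1}$ trees. Let $R$ be the least $j\ge1$ with $N_{j+1}=1$. The $d-R$ vertices of rank greater than $R$ form a path, which we call the \emph{stem}. The other vertices form a rooted tree, the \emph{crown} $\mC_{d,n}$. We will see that $R\le\log^2m$ with high probability as $m\to\infty$.

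We compare random spaces in the bounded Lipschitz distance
\[
\BL(X,Y)=\sup_f|\E f(X)-\E f(Y)|,
\]
where $f$ runs over all functions with $|f|\le1$ that are $1$-Lipschitz for the rooted Gromov--Hausdorff--Prokhorov metric. It metrizes convergence in distribution. Our main result is the following.

\begin{theorem}\label{te:main}
There are absolute constants $c,C,m_0>0$ such that for all $d\ge2$ and all $n$ with $m=n-d+1\ge m_0$,
\[
c\,\varepsilon_{d,m}\le \BL\big(2^{-3/2}m^{-1/2}\,\mC_{d,n},\ \cS_d\big)\le C\,\varepsilon_{d,m},
\qquad\text{where}\quad \varepsilon_{d,m}=\frac{1}{2^d\,(m^{2^{-d}}-1)} .
\]
\end{theorem}

We always have $\varepsilon_{d,m}\le1/\log m$, and this is the true order when $d\ge\log_2\log m$. Reattaching the stem gives the limit of the whole tree. To \emph{plant} a space on a segment means to glue its root to one end of a massless segment and to declare the other end the new root.

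\begin{corollary}\label{co:main}
Let $n\to\infty$ and $2\le d=d_n\le n$.
\begin{enumerate}
\item If $d$ is fixed, then $\BL(2^{-3/2}n^{-1/2}\mF_{d,n},\cS_d)$ is of exact order $n^{-2^{-d}}$.
\item If $d\to\infty$ and $d/\sqrt n\to\tau\in[0,\infty)$, then $2^{-3/2}n^{-1/2}\mF_{d,n}$ converges in distribution to $\cS_\infty$ planted on a segment of length $2^{-3/2}\tau$.
\item If $d/\sqrt n\to\infty$ and $d/n\to\rho\in[0,1]$, then $d^{-1}\mF_{d,n}$ converges in distribution to $[0,1]$, rooted at $0$ and equipped with the measure $\rho\,\mathrm{Leb}+(1-\rho)\delta_1$.
\end{enumerate}
\end{corollary}

Every sequence $(d_n)$ has a subsequence covered by one of these cases. Along the way we make Kemp's formula and the height bound \cite[Thm.~1.2]{St23} uniform in the dimension.

\begin{theorem}\label{te:count}
Put $t=2^{-d-1}\log(4m)$. As $m\to\infty$, uniformly in $d\ge2$,
\[
f_{d,n}\sim\frac{4^n}{|\Gamma(-2^{-d})|\,m}\cdot\frac{\sinh t}{\cosh^3t}.
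\]
\end{theorem}

For fixed $d$ this is~\eqref{eq:kemp}. If $t\to0$ it reads $f_{d,n}\sim4^{n-d}\log(m)/(2m)$.

\begin{theorem}\label{te:bound}
There are absolute constants $C,c>0$ such that for all $1\le d\le n$ and $x>0$ the height satisfies
\[
\Pb(\He(\mF_{d,n})\ge d+x)\le C\exp(-cx^2/m).
\]
\end{theorem}

Section~\ref{sec:phase} treats Kemp's multidimensional simply generated trees~\cite{Kemp95}. For these, \cite[Thm.~5.2]{St23} gives a limit when $d$ is fixed, the offspring laws have finite variance or exact power tails, and their indices obey inequalities that force the last level to dominate. Theorem~\ref{te:phase} removes these three restrictions. We do not treat periodic or non-critical offspring laws, and we prove rates only for binary trees.

Our approach is to remove the last level rather than the first. The number of trees in the last level has a generating function that is a composition of $d-1$ maps. In logarithmic coordinates these maps are contractions, which gives estimates that do not depend on~$d$.

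\subsection*{Notation}
The letters $c,C$ denote positive constants that may change from line to line but never depend on $d$ or $n$. We write $A\asymp B$ if $cB\le A\le CB$. Let $\mathbb K$ be the space of compact rooted metric spaces with a Borel probability measure. Pseudo-metric spaces are identified with their quotients. As in \cite[Sec.~6]{Mi}, $\GHP(X,X')$ is the infimum of all $\delta>0$ for which some correspondence contains the pair of roots, has distortion at most $2\delta$, and has mass at least $1-\delta$ under some coupling of the measures. We write $\He(X)$ for the largest distance from the root, and $\lambda X$ for $X$ with distances multiplied by $\lambda$. Finite trees carry the graph distance and the uniform measure unless stated otherwise.

\section{Gluing stable forests onto measured spaces}\label{sec:glue}

\subsection{Stable forests}
Call a non-negative random integer $\xi$ \emph{admissible} with index $a\in(1,2]$ if $\E\xi=1$, its support has greatest common divisor $1$, and it lies in the domain of attraction of an $a$-stable law. Put $\alpha=1/a$ and $q=\Pb(\xi=0)\in(0,1)$. Let $\phi$ be the generating function of the size of a $\xi$-Bienaym\'e--Galton--Watson tree ($\xi$-tree for short), and set
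\[
p(k,r)=[z^r]\phi(z)^k,\qquad B(r)=-1/\log\phi(e^{-1/r}).
\]
We recall some standard facts, see \cite{BGT,Ko,Pi}. The function $\kappa(t)=\log\E e^{-t(\xi-1)}$ varies regularly at $0$ with index $a$. The equation $\phi(z)=z\E[\phi(z)^\xi]$ says that $\kappa(1/B(r))=1/r$. Hence $B$ is increasing and regularly varying with index $\alpha$. Also $B(r)\le r$, because $\phi(z)\le z$.

Let $W$ be the random walk with steps distributed like $\xi-1$. Then $W_r/B(r)\convdis X$ with $\E e^{-tX}=e^{t^a}$. Let $g$ be the density of $-X$. It is positive, continuous and vanishes at infinity, and $g(0)=\alpha/\Gamma(1-\alpha)$. Kemperman's formula and Gnedenko's local limit theorem state that
\begin{equation}\label{eq:llt}
p(k,r)=\frac kr\,\Pb(W_r=-k),\qquad \sup_k\big|B(r)\Pb(W_r=-k)-g(k/B(r))\big|\to0 .
\end{equation}
If $W_r=-k$, then one of the two halves of the walk has increment at most $-k/2$. Apply the exponential Markov inequality with parameter $2/B(r)$ to that half and \eqref{eq:llt} to the other. Since $r\kappa(2/B(r))$ is bounded, this gives $B(r)\Pb(W_r=-k)\le Ce^{-k/B(r)}$ for $k\ge0$. In the limit, $g(y)\le Ce^{-y}$ for $y\ge0$. Taking the geometric mean of this bound and the error in~\eqref{eq:llt}, we find that, as $m\to\infty$ with $r\le m$ and $r/m\to1$,
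\begin{equation}\label{eq:llt2}
p(k,r)=\frac{k}{mB(m)}\Big(g\big(k/B(m)\big)+o(1)\,e^{-k/(2B(m))}\Big)\qquad\text{uniformly in }k\ge1.
\end{equation}

Let $\mathsf t_r$ be a $\xi$-tree conditioned to have $r$ vertices. By Duquesne's theorem~\cite{Du}, $(B(r)/r)\,\mathsf t_r$ converges in distribution in $\mathbb K$ to the $a$-stable tree $\cT$. For $a=2$ the law of $2^{-1/2}\cT$ is $L_{\mathrm{Br}}$. By \cite[Thm.~2]{Ko}, each moment of $(B(r)/r)\He(\mathsf t_r)$ is bounded in $r$. Markov's inequality for a moment of order greater than $1/(1-\alpha)$, together with Potter's bounds, therefore yields
\begin{equation}\label{eq:small}
\Pb\big(\He(\mathsf t_{r'})>\delta r/B(r)\big)\le C_\delta\,r'/r,\qquad \Pb\big(v^{1-\alpha}\He(\cT)>\delta\big)\le C_\delta\,v
\end{equation}
for all $\delta>0$, $r'\le r$ and $0<v\le1$.

Let $\sigma$ be the subordinator with $\E e^{-t\sigma_y}=e^{-yt^\alpha}$. Its L\'evy density is $g(0)x^{-1-\alpha}$, and $\sigma_y$ has density $g_y(x)=yx^{-1-\alpha}g(yx^{-\alpha})$. The formula for the moments of $\sigma_1$ becomes
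\begin{equation}\label{eq:moment}
\int_0^\infty y^{-\gamma}g(y)\,dy=\frac{\alpha\,\Gamma(1-\gamma)}{\Gamma(1-\alpha\gamma)},\qquad\gamma<1 .
\end{equation}
Let $\Pi_y$ be the law of the ranked jumps of $\sigma$ on $[0,y]$ given $\sigma_y=1$. We use the following description of $V\sim\PD(\alpha,\theta)$ for $\theta>-\alpha$, see \cite[Props.~10 and~14]{PY} and \cite[Ch.~4]{Pi}. The \emph{diversity} $D=\Gamma(1-\alpha)\lim_iiV_i^\alpha$ exists almost surely, and
\begin{equation}\label{eq:pd}
D\text{ has density proportional to }y^{\theta/\alpha}g(y)\text{ on }(0,\infty),\qquad (V\mid D=y)\sim\Pi_y .
\end{equation}

\subsection{Gluing}
Let $X,Y_1,Y_2,\ldots\in\mathbb K$ with $\He(Y_i)\to0$, and let $(v_i)$ be a probability vector. Sample points $U_1,U_2,\dots$ independently from the measure of $X$, and identify the root of $Y_i$ with $U_i$. Keep the root of $X$, and use the measure $\sum_iv_i\mu_{Y_i}$. We denote the resulting space by $X[Y_i,v_i]$.

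If only $Y_1,\dots,Y_l$ are glued and the remaining mass is put on the root, the space changes in $\GHP$ by at most
\begin{equation}\label{eq:trunc}
\sup_{i>l}\He(Y_i)+\sum_{i>l}v_i .
\end{equation}
The space $X[Y_i,v_i]$ is complete and totally bounded, hence compact. By \eqref{eq:small} and the Borel--Cantelli lemma, the construction applies almost surely to $Y_i=\lambda v_i^{1-\alpha}\cT_i$, where the $\cT_i$ are independent copies of $\cT$.

\begin{lemma}\label{le:glue}
Let $r\to\infty$, $k/B(r)\to y\in(0,\infty)$ and $\lambda_r\to\lambda\in[0,\infty)$. Let $X_r\convdis X$, where the measure of $X_r$ is uniform on $k$ marked elements. Independently, take $k$ independent $\xi$-trees conditioned to have $r$ vertices in total, and multiply their distances by $\lambda_rB(r)/r$. Glue their roots to the marked elements via a uniform bijection, and use the uniform measure on the $r$ vertices of the forest.

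Then the ranked tree sizes divided by $r$ converge in distribution in $\ell^1$ to $V\sim\Pi_y$, and the glued space converges in distribution to $X[\lambda V_i^{1-\alpha}\cT_i,V_i]$, with $X$, $V$ and $(\cT_i)$ independent.
\end{lemma}

\begin{proof}
List the trees in size-biased order. The first $l$ sizes equal $r_1,\dots,r_l$ with probability
\[
\frac{p(k-l,r-r_1-\dots-r_l)}{p(k,r)}\prod_{i=1}^l\frac{(k-i+1)\,r_i\,p(1,r_i)}{r-r_1-\dots-r_{i-1}} .
\]
If $r_i/r\to x_i>0$ with $\sum_ix_i<1$, then by \eqref{eq:llt} this probability times $r^l$ tends to
\[
\frac{g_y(1-x_1-\dots-x_l)}{g_y(1)}\prod_{i=1}^l\frac{y\,g(0)\,x_i^{-\alpha}}{1-x_1-\dots-x_{i-1}} .
\]
This is the density of the first $l$ size-biased picks under $\Pi_y$, see~\cite{PPY}. Scheff\'e's lemma gives convergence of the finite-dimensional distributions. The limit has total mass one, so the convergence holds in $\ell^1$, and it passes to the ranked sequences.

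Given their sizes, the trees are independent conditioned $\xi$-trees. Hence the first $l$ of them converge jointly by Duquesne's theorem. Their attachment points are within total variation distance $l^2/k\to0$ of independent samples. So $X_r$ marked with these points converges to $X$ marked with $U_1,\dots,U_l$ by \cite[Prop.~10]{Mi}. Gluing finitely many marked spaces is continuous, which proves the claim for the truncated spaces. Finally, by \eqref{eq:small} and the $\ell^1$ convergence, the error \eqref{eq:trunc} tends to zero in probability as first $r\to\infty$ and then $l\to\infty$. The same holds for the limit space.
\end{proof}

\section{Level sizes in iterated Gibbs partitions}\label{sec:sizes}

\subsection{The model}
Fix admissible variables $\xi_1,\xi_2,\dots$ among which only finitely many laws occur. We write $a_j,\alpha_j,q_j,\phi_j,B_j$ for the quantities belonging to $\xi_j$, while $p$ and $g$ refer to $\xi_1$. In Sections~\ref{sec:sizes} and~\ref{sec:phase}, constants may depend on this sequence.

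Let $d\ge2$. The random supertree $\mT$ starts with a $\xi_d$-tree of rank $d$. For $j=d,\dots,2$, each vertex of rank $j$ is joined by a \emph{link} to the root of an independent $\xi_{j-1}$-tree of rank $j-1$. All other edges are \emph{inner} edges. We write $\Pb_n$ and $\E_n$ for conditioning on $|\mT|=n$, and $\mT_{d,n}$ for the conditioned tree. Its stem and its crown $\mC_{d,n}$ are defined as before.

The sizes $N_d,\dots,N_1$ form a Markov chain, and $N_j$ has generating function
\[
G_j=\phi_d\circ\dots\circ\phi_j .
\]
Given all sizes, the forests of the different ranks are independent. The forest of rank $j$ consists of $N_{j+1}$ independent $\xi_j$-trees conditioned to have $N_j$ vertices in total. By exchangeability we may assume that the forests are attached via independent uniform bijections. With
\[
A=\sum_{j\ge2}(N_j-1)\le RN_2,
\]
the event $|\mT|=n$ is the event $N_1=m-A$. Define scales by
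\[
s_1=m,\qquad s_{j+1}=B_j(s_j).
\]
Then $s_j\le m$, and $s_j$ varies regularly in $m$ with index $\alpha_1\cdots\alpha_{j-1}$. By the definition of $B_j$,
\begin{equation}\label{eq:cond}
\E[e^{-N_1/m}\mid N_j,N_{j+1},\dots]=e^{-N_j/s_j},\qquad j\le d.
\end{equation}

\subsection{Estimates that are uniform in the dimension}
The first lemma is a bounded distortion estimate of the kind used in one-dimensional dynamics.

\begin{lemma}\label{le:dist}
Let $G=\phi_l\circ\dots\circ\phi_j$ with $l\ge j$.
\begin{enumerate}
\item For $0\le z<1$ we have $G(z)\le G'(z)\le(1-z)^{-C}q_j\cdots q_l$, with $C$ independent of $j$ and $l$.
\item Fix $j$. If $w\downarrow0$ and $w'/w\to t\in(0,\infty)$, then uniformly in $l$
\[
G'(1-w')/G'(1-w)=t^{\alpha_j\cdots\alpha_l-1}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\bar\phi_i(w)=1-\phi_i(1-w)$ is an increasing, strictly concave bijection of $[0,1]$. It varies regularly at $0$ with index $\alpha_i$, and $\bar\phi_i'(1)=q_i>0$. The functions
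\[
w\bar\phi_i'(w)/\bar\phi_i(w)\qquad\text{and}\qquad w|\bar\phi_i''(w)|/\bar\phi_i'(w)
\]
are continuous on $(0,1]$. By the monotone density theorem they tend to $\alpha_i$ and $1-\alpha_i$ as $w\downarrow0$. The first is smaller than $1$ by strict concavity. Since only finitely many laws occur, there is $\lambda<1$ such that, as functions of $\log w$, every $\log\bar\phi_i$ is $\lambda$-Lipschitz and every $\log\bar\phi_i'$ is $C$-Lipschitz.

Put $w_j=w$ and $w_{i+1}=\bar\phi_i(w_i)$, and define $w_i'$ likewise. By the chain rule,
\[
\log\frac{G'(1-w')}{G'(1-w)}=\sum_{i=j}^l\log\frac{\bar\phi_i'(w_i')}{\bar\phi_i'(w_i)},
\]
and the $i$th term is at most $C\lambda^{i-j}|\log(w'/w)|$ in absolute value. Taking $w=1$ gives the upper bound in (1), since $G'(0)=q_j\cdots q_l$. The bound $G\le G'$ holds because $G$ has non-negative coefficients and $G(0)=0$.

In the setting of (2), the $i$th term tends to $\alpha_j\cdots\alpha_{i-1}(\alpha_i-1)\log t$ for each fixed $i$. These limits telescope, and the geometric bound makes the convergence uniform in $l$.
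\end{proof}

Put $\ell=\log^2m$. For a fixed integer $K\ge3$, consider the event
\[
\cE=\{R\le\ell\}\cap\{N_j\le s_j\ell\text{ for }2\le j\le K\}.
\]
It depends only on $N_2,N_3,\dots$, and on it $A\le s_2\ell^2=o(m)$. By \eqref{eq:llt}, for large $m$,
\begin{equation}\label{eq:lower}
\min\{\Pb(|\mT|=n),\Pb(N_1=m)\}\ge\Pb(N_2=1,N_1=m)\ge m^{-2}q_1\cdots q_d .
\end{equation}

\begin{lemma}\label{le:rare}
For large $m$ and all $d$ we have $\E[e^{-N_1/m};\cE^c]\le e^{-c\ell}\,\Pb(N_2=1,N_1=m)$. In particular, $\Pb_n(\cE^c)\le e^{1-c\ell}$.
\end{lemma}

\begin{proof}
Let $2\le j\le K$. If $j>d$, then $N_j\le s_j\ell$ for large $m$. Otherwise \eqref{eq:cond} and Lemma~\ref{le:dist}(1) give
\[
\E[e^{-N_1/m};N_j>s_j\ell]\le e^{-\ell/2}G_j(e^{-1/(2s_j)})\le e^{-\ell/2}m^Cq_1\cdots q_d .
\]
Next let $i=\lfloor\ell\rfloor$. The event $R>\ell$ means $N_{i+1}\ge2$, which requires $i<d$. By Lemma~\ref{le:dist}(1),
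\[
z:=e^{-1/s_{i+1}}=\phi_i\circ\dots\circ\phi_1(e^{-1/m})\le m^Cq_1\cdots q_i\le e^{-c\ell}\le1/2
\]
for large $m$. Hence
\[
\E[e^{-N_1/m};R>\ell]=\E[z^{N_{i+1}};N_{i+1}\ge2]\le4z^2G_{i+1}(1/2)\le e^{-c\ell}m^Cq_1\cdots q_d .
\]
Now compare with \eqref{eq:lower} and decrease $c$. The last claim follows because $|\mT|=n$ implies $N_1\le m$.
\end{proof}

If $d\to d_\infty\in\{2,3,\dots,\infty\}$, we put $\theta_j=-\prod_{j\le i\le d_\infty}\alpha_i$. This is $0$ when $d_\infty=\infty$.

\begin{proposition}\label{pro:sizes}
Let $m\to\infty$.
\begin{enumerate}
\item Uniformly in $d\ge2$,
\[
\Pb(|\mT|=n)\sim\frac{G_1'(1-1/m)}{m^2\,\Gamma(1-\alpha_1\cdots\alpha_d)}\asymp\frac{G_2'(1-1/s_2)}{m\,s_2}.
\]
\item Suppose that $d\to d_\infty$. For $j<d_\infty$ let $D_j$ be independent diversities of $\PD(\alpha_j,\theta_j)$. Put $M_1=1$ and $M_{j+1}=M_j^{\alpha_j}D_j$. Then under $\Pb_n$ we have $N_j/s_j\convdis M_j$, jointly for any finite set of indices $j\le d_\infty$.
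\end{enumerate}
\end{proposition}

\begin{proof}
By passing to subsequences we may assume $d\to d_\infty$ in (1) as well. Put $\gamma=-\theta_1/\alpha_1\in[0,1)$. We first condition on $N_1=m$. Consider the measure
\[
\nu_m=\frac1{G_2'(1-1/s_2)}\sum_{k\ge1}k\,\Pb(N_2=k)\,\delta_{k/s_2}.
\]
By Lemma~\ref{le:dist}(2), its Laplace transform at $t>0$ tends to $t^{\gamma-1}$. By the continuity theorem \cite[Sec.~XIII.1]{Fe}, the finite measures $e^{-y/2}\nu_m(dy)$ converge weakly to $e^{-y/2}y^{-\gamma}dy/\Gamma(1-\gamma)$. For bounded continuous $F$, \eqref{eq:llt2} therefore gives
\[
\E[F(N_2/s_2);N_1=m]=\frac{G_2'(1-1/s_2)}{m\,s_2}\left(\int_0^\infty F(y)\,\frac{y^{-\gamma}g(y)}{\Gamma(1-\gamma)}\,dy+o(1)\right).
\]
Moreover, $G_1'(1-1/m)\sim G_2'(1-1/s_2)\,\alpha_1m/s_2$ by the chain rule, Lemma~\ref{le:dist}(2) and the monotone density theorem. Taking $F=1$ and using \eqref{eq:moment}, we obtain (1) with $\Pb(N_1=m)$ in place of $\Pb(|\mT|=n)$. Taking general $F$ and using \eqref{eq:pd}, we obtain $N_2/s_2\convdis D_1$ given $N_1=m$.

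Given $N_1,\dots,N_j$, the law of $N_{j+1}$ depends only on $N_j$. The result just proved applies to the shifted sequence $\xi_j,\xi_{j+1},\dots$ and shows that the conditional law of $N_{j+1}/B_j(N_j)$ tends to that of $D_j$ as $N_j\to\infty$. Since $B_j$ varies regularly, induction on $j$ proves (2) under the conditioning $N_1=m$.

It remains to change the conditioning. Under the two conditionings, the law of $(N_2,N_3,\dots)$ is its unconditional law weighted by $p(N_2,m-A)$ and by $p(N_2,m)$, respectively. Apply \eqref{eq:llt2} on $\cE$, and Lemma~\ref{le:rare} on $\cE^c$. This yields
\begin{align*}
\E|p(N_2,m-A)-p(N_2,m)|&\le\frac{o(1)}{m\,s_2}\,\E[N_2e^{-N_2/(2s_2)}]+2\,\Pb(N_1\le m,\cE^c)\\
&=o\big(\Pb(N_1=m)\big).
\end{align*}
Thus $\Pb(|\mT|=n)\sim\Pb(N_1=m)$, and the total variation distance between the two laws tends to zero. Finally, $N_1/m\to1$ in $\Pb_n$-probability, because $A=o(m)$ on $\cE$.
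\end{proof}

\section{Scaling limits of Kemp's binary trees in arbitrary dimension}\label{sec:kemp}

In this section every $\xi_j$ is $\mathrm{Bin}(2,1/2)$-distributed, and an only child is declared left or right by a fair coin. Then each tree of $\cF_d$ with $n$ vertices has probability $4^{-n}$. So $\mT_{d,n}$ is distributed like $\mF_{d,n}$, and $f_{d,n}=4^n\Pb(|\mT|=n)$. We have
\[
\phi(z)=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}},\qquad s_2\sim\frac{\sqrt m}2,\qquad s_3\asymp m^{1/4},\qquad g(y)=\frac{e^{-y^2/4}}{2\sqrt\pi},
\]
and for $1\le k\le r$
\begin{equation}\label{eq:pkr}
p(k,r)=\frac kr\binom{2r}{r-k}4^{-r}\le k\,r^{-3/2}e^{-k^2/(2r)}\le e^{-k^2/(2r)} .
\end{equation}

\subsection{Enumeration and tail bounds}
The half-angle formula gives $\phi(\tanh^2t)=\tanh^2(t/2)$. Substitutions of this type are familiar from the analysis of the register function~\cite{FRV}. It follows that
\begin{equation}\label{eq:tanh}
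G_j(z)=\tanh^2\big(2^{-(d-j+1)}\artanh\sqrt z\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{te:count}]
We have $\artanh\sqrt{1-1/m}=\frac12\log(4m)+O(1/m)$. The logarithmic derivative of $\sinh t/\cosh^3t$ is $O(1+1/t)$. So \eqref{eq:tanh} gives
\[
G_1'(1-1/m)\sim2^{-d}m\,\sinh t/\cosh^3t
\]
uniformly in $d$. Insert this into Proposition~\ref{pro:sizes}(1), and use $2^d\,\Gamma(1-2^{-d})=|\Gamma(-2^{-d})|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:bound}]
The case $d=1$ is due to Addario-Berry, Devroye and Janson \cite[Thm.~1.2]{ADJ}. For $u\ge1$ and $0<s\le1$ we have $e^{-u/s}\le se^{-u}$. Conditioning on the tree sizes and taking a union bound therefore extends their bound to forests. That is, the largest height $H_j$ of a tree of rank $j$ satisfies
\begin{equation}\label{eq:forest}
\Pb_n(H_j\ge x\mid N_1,N_2,\dots)\le Ce^{-cx^2/N_j}.
\end{equation}
There are $\sum_{j\ge2}(N_j-N_{j+1})=N_2-1$ inner edges of rank at least $2$. Hence $\He(\mF_{d,n})\le d+N_2+H_1$. As $N_1\le m$, it suffices to prove
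\begin{equation}\label{eq:N2}
\Pb_n(N_2\ge x)\le Ce^{-cx^2/m}.
\end{equation}
Since $N_2\le m$, we may assume that $m$ is large. We use $e^{-k^2/(4m)}\le e^{1-k/\sqrt m}$.

If $x\le\sqrt m\log m$, then $\Pb_n(\cE^c)\le Ce^{-cx^2/m}$ by Lemma~\ref{le:rare}. On $\cE$ we have $m/2\le m-A\le m$. So \eqref{eq:pkr}, Lemma~\ref{le:dist}(2) and Proposition~\ref{pro:sizes}(1) give
\begin{align*}
\E[p(N_2,m-A);N_2\ge x,\cE]&\le Cm^{-3/2}e^{-x^2/(4m)}\,\E[N_2e^{-N_2/\sqrt m}]\\
&\le Ce^{-x^2/(4m)}\,\Pb(|\mT|=n).
\end{align*}
If $x>\sqrt m\log m$, then \eqref{eq:pkr}, Lemma~\ref{le:dist}(1) and \eqref{eq:lower} give
\[
\E[p(N_2,m-A);N_2\ge x]\le e^{1-x^2/(4m)}G_2(e^{-1/\sqrt m})\le m^Ce^{-x^2/(4m)}\,\Pb(|\mT|=n).
\]
In this range $m^C=O(e^{x^2/(8m)})$, which proves \eqref{eq:N2}.
\end{proof}

\subsection{A strong approximation of binary forests}
Let $b$ be a standard Brownian bridge, extended to $\mathbb R$ with period $1$. For $y\ge0$ put
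\[
e_y(t)=\sup_{s\le t}\big(b(t)-b(s)-y(t-s)\big).
\]
This is a non-negative continuous function on the circle $\mathbb R/\mathbb Z$, and it has a zero. Any non-negative function $e$ on the circle that has a zero codes a tree through the pseudo-metric
\[
\mathrm d_e(s,t)=e(s)+e(t)-2\max\Big(\inf_{[s,t]}e,\ \inf_{[t,s]}e\Big).
\]
The tree is rooted at the zeros of $e$ and carries the image of Lebesgue measure. Let $\cB_y$ be the tree coded by $e_y$. This way of describing Brownian forests is classical, compare~\cite{BCP}. The supremum may be restricted to $s\in[t-1,t]$, so $|e_y-e_{y'}|\le|y-y'|$. Hence
\begin{equation}\label{eq:lip}
\GHP(\cB_y,\cB_{y'})\le2|y-y'| .
\end{equation}
Note also that $\He(\cB_y)=\max e_y\le2\max|b|$, and that almost surely $\He(\cB_y)$ is strictly decreasing in $y$.

Let $\mB_{k,r}$ be a uniform forest of $k$ binary trees with $r$ vertices in total, with all roots identified. It carries the image of the uniform measure.

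\begin{lemma}\label{le:couple}
Let $1\le k\le r$ and $y=k\sqrt{2/r}$. There is a coupling with
\[
\E\,\GHP\big(2^{-3/2}r^{-1/2}\mB_{k,r},\cB_y\big)\le C(1+y^2)\,r^{-1/4}.
\]
\end{lemma}

\begin{proof}
Add leaves so that every original vertex has two children, and delete the $k$ roots. This gives a uniform ordered forest $\mf$ of $2k$ full binary trees with $2r$ vertices. Let $\bar\mf$ be $\mf$ with its roots identified. The map sending a vertex to its former parent is two-to-one and changes distances by at most $2$. So $\GHP(\bar\mf,\mB_{k,r})\le1$.

For a vertex $v$ of $\mf$, let $H(v)$ be its height and let $\Lambda(v)$ be the number of left steps on its ancestral line. Following the approach of Marckert and Mokkadem~\cite{MM}, we compare the two through
\[
Z=\max_v|2\Lambda(v)-H(v)| .
\]

List the vertices in depth-first order, and shift the list cyclically by a uniform amount to obtain $v_0,\dots,v_{2r-1}$. Let $S$ be the walk that steps by $+1$ at internal vertices and by $-1$ at leaves. By the cycle lemma, $S$ is a simple random walk bridge of length $2r$ from $0$ to $-2k$. If its steps are extended periodically, then $\Lambda(v_i)=\max_{j\le i}(S(i)-S(j))$.

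By the Koml\'os--Major--Tusn\'ady coupling for bridges \cite[Thm.~6.3]{LT}, see also \cite[Thm.~1.2]{DW}, the interpolated walk can be coupled with $b$ so that
\[
\Delta=\sup_{0\le t\le1}\big|S(2rt)-\sqrt{2r}\,(b(t)-yt)\big|\qquad\text{satisfies}\qquad\E e^{c\Delta}\le Cr^Ce^{y^2}.
\]
Thus $\E\Delta\le C(\log(2r)+y^2)$. Write $v(t)=v_{\lfloor2rt\rfloor}$. Then
\[
|H(v(t))-2^{3/2}r^{1/2}e_y(t)|\le Z+4\Delta+4 .
\]
The distance in $\bar\mf$ differs by at most $2$ from the pseudo-metric coded by $t\mapsto H(v(t))$. Therefore, for all $s$ and $t$,
\begin{equation}\label{eq:dis}
\big|\dist(v(s),v(t))-2^{3/2}r^{1/2}\,\mathrm d_{e_y}(s,t)\big|\le\Omega:=C(Z+\Delta+1).
\end{equation}
Matching $v(t)$ with $t$ bounds the distance in the lemma by $C\Omega/\sqrt r$. It remains to show that $\E Z\le C(1+y^2)r^{1/4}$.

Swap the two children of each internal vertex of $\mf$ independently with probability $1/2$. The new forest is again uniform. Given $\mf$, the new value of $2\Lambda-H$ vanishes at the roots. Its increment between vertices $v$ and $v'$ is a linear combination of independent signs, whose squared coefficients sum to at most $3\dist(v,v')$. Let $\mathcal N(u)$ be the least number of closed balls of radius $u$ that cover $\bar\mf$. Dudley's entropy bound \cite[Sec.~8.1]{Ve}, for the metric $\sqrt{\dist}$, gives
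\[
\E Z\le C\,\E\int_0^\infty\sqrt{\log\mathcal N(t^2)}\,dt .
\]
Let $K_b$ be the $1/3$-H\"older constant of $b$, which is integrable. By \eqref{eq:dis},
\[
\dist(v(s),v(t))\le\Theta|s-t|^{1/3}+\Omega\qquad\text{with}\qquad\Theta=C(K_b+y)\sqrt r .
\]
Hence $\mathcal N(u)\le\lceil(2\Theta/u)^3\rceil$ for $u\ge2\Omega$, while $\mathcal N(u)\le2r$ for all $u$. The integral is therefore at most $\sqrt{2\Omega\log(2r)}+C\sqrt\Theta$. By Jensen's inequality and the inequality of arithmetic and geometric means,
\[
\E Z\le\tfrac12(\E Z+\E\Delta+1)+C\log(2r)+C(1+y)^{1/2}r^{1/4}.
\]
Since $\E Z$ is finite, the required bound follows.
\end{proof}

Let $r\to\infty$ with $k\sqrt{2/r}\to y>0$, and compare Lemma~\ref{le:couple} with Lemma~\ref{le:glue} for a one-point space $X$. This shows that $\cB_y$ is distributed like independent Brownian trees, rescaled according to $V\sim\Pi_{\sqrt2y}$ and glued at their roots. Put
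\[
\beta=2^{1-d}.
\]
By \eqref{eq:pd}, for $2\le d\le\infty$,
\begin{equation}\label{eq:SY}
\cS_d\overset{\mathrm d}=\cB_Y,\qquad\text{where $Y$ is independent of $b$ with density proportional to }y^{-\beta}e^{-y^2/2}.
\end{equation}

\subsection{The number of outermost trees}
For $d\ge3$ the main error in Theorem~\ref{te:main} comes from the failure of $N_2$ to follow an exact power law. We measure it by
\[
u(k)=k^{1+\beta}\,\Pb(N_2=k)\qquad\text{and}\qquad\varepsilon(x)=\frac\beta{x^\beta-1},\quad x>1 .
\]
Note that $\varepsilon(\sqrt m)=2\varepsilon_{d,m}$. The function $\varepsilon$ decreases in $x$ and in $\beta$, and $-x\varepsilon'(x)/\varepsilon(x)=\beta+\varepsilon(x)$. For $\beta\le1/4$ it follows that
\begin{equation}\label{eq:eps}
\tfrac14x^{-1/4}\le\varepsilon(x)\le\frac1{\log x}\quad(x>1),\qquad\quad\varepsilon(x)\le C(x'/x)^{1/3}\varepsilon(x')\quad(2\le x\le x').
\end{equation}

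\begin{lemma}\label{le:u}
For $d\ge3$, the sequence $u$ extends to a positive increasing differentiable function on $[1,\infty)$ such that $xu'(x)/u(x)\asymp\varepsilon(x)$ for $x\ge2$.
\end{lemma}

\begin{proof}
By \eqref{eq:tanh}, $G_2(z)=\tanh^2(\beta\artanh\sqrt z)$ is analytic on $\mathbb C\setminus[1,\infty)$. It is bounded there, because the argument of $\tanh$ has imaginary part at most $\pi/4$ in absolute value. At $z=e^s+i0$ with $s>0$ we have $\artanh\sqrt z=\frac12\log\coth(s/4)+i\pi/2$. Hence
\[
G_2(z)=1-\frac{4\zeta}{(1+\zeta)^2},\qquad\zeta=we^{-i\pi\beta},\qquad w=\tanh(s/4)^\beta .
\]
The imaginary part equals $4\sin(\pi\beta)s^\beta Q(s)$, where
\[
Q(s)=\frac{s^{-\beta}\,w(1-w^2)}{(1+2w\cos\pi\beta+w^2)^2}.
\]
Collapsing Cauchy's integral for $[z^k]G_2$ onto the cut shows that, for integers $x\ge1$,
\begin{equation}\label{eq:urep}
u(x)=\frac{4\sin\pi\beta}\pi\int_0^\infty v^\beta Q(v/x)\,e^{-v}\,dv .
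\end{equation}
We take this as the definition of $u$ for real $x$. With $\omega=(s/2)/\sinh(s/2)\in(0,1)$, differentiation gives
\[
\chi(s):=-\frac{sQ'(s)}{Q(s)}=\beta(1-\omega)+\beta\omega\left(\frac{2w^2}{1-w^2}+\frac{4w(w+\cos\pi\beta)}{1+2w\cos\pi\beta+w^2}\right)>0 .
\]
So $Q$ decreases and $u$ increases. Since $\cos\pi\beta\ge2^{-1/2}$, the bracket is $\asymp w/(1-w)$. Moreover $\beta w/(1-w)=\varepsilon(\coth(s/4))$. Using \eqref{eq:eps}, $1-\omega\le Cs^2$ and $\log\coth(s/4)\ge2e^{-s/2}$, we obtain
\[
\chi(s)\asymp\varepsilon(1/s)\quad(s\le1/2),\qquad\quad\chi(s)\le Cs\quad(s\ge1/2).
\]

Now let $x\ge2$. By \eqref{eq:eps}, we have $\chi(v/x)\le C(1+v)\varepsilon(x)$ for all $v>0$, and $\chi(v/x)\ge c\,\varepsilon(x)$ for $1/2\le v\le1$. The ratio $Q(v/x)/Q(1/x)$ is at most $1$ for $v\ge1$. For $v\le1$ it lies between $1$ and $Cv^{-1/2}$, because $\chi(s)\le C/\log(1/s)$ for $s\le1/2$. Finally, $xu'(x)$ is given by \eqref{eq:urep} with the additional factor $\chi(v/x)$ in the integrand. The two integrals are therefore $\asymp Q(1/x)$ and $\asymp\varepsilon(x)Q(1/x)$, respectively.
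\end{proof}

\subsection{The scaling limit and its rate}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Throughout, $m$ is large. Write $\bar\mC=2^{-3/2}m^{-1/2}\mC_{d,n}$ and $x=\sqrt{m/2}$. Let $|f|\le1$ be $1$-Lipschitz, and put $\Phi(y)=\E f(\cB_y)$. By \eqref{eq:lip}, $\Phi$ is $2$-Lipschitz. Set $\eta=m^{-1/4}$ if $d=2$, and $\eta=m^{-1/4}\ell$ if $d\ge3$. All error terms in Steps 1 and 2 are uniform in $d$ and $f$.

\emph{Step 1: reduction to $N_2$.}
By Lemma~\ref{le:rare} we may work on $\cE$. Contract the crown onto its forest of rank $1$ by identifying all other vertices with all roots of that forest. Given the sizes, this forest with identified roots is distributed like $\mB_{N_2,N_1}$. The contraction changes distances by at most $2(R+N_3+H_2)$. The vertices of rank at least $2$ have mass at most $(A+R)/m=O(m^{-1/3})$.

By \eqref{eq:forest} and \eqref{eq:N2}, $\E_nH_2\le Cm^{1/4}$. Also $R\le\ell$ and $N_3\le Cm^{1/4}\ell$, with $N_3=1$ if $d=2$. After rescaling, the contraction therefore costs $O(\eta)$ in expectation. Next apply Lemma~\ref{le:couple}, which costs $O(m^{-1/4})$ since $\E_nN_2^2\le Cm$. On $\cE$ we have $N_1=m(1+O(m^{-1/2}\ell^2))$ and $N_2\le C\sqrt m\,\ell$. So replacing $N_1$ by $m$, both in the scaling factor and in $y$, costs $O(m^{-1/3})$. Altogether,
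\[
\E f(\bar\mC)=\E_n\Phi(N_2/x)+O(\eta).
\]

\emph{Step 2: the law of $N_2$.}
On $\cE$, Stirling's formula gives
\[
p(N_2,m-A)=\pi^{-1/2}m^{-3/2}N_2e^{-N_2^2/m}\big(1+O(m^{-1/3})\big).
\]
Both $p(N_2,m-A)$ and $m^{-3/2}N_2e^{-N_2^2/m}$ have expectation $O(e^{-c\ell})\Pb(|\mT|=n)$ on $\cE^c$. This follows from Lemma~\ref{le:rare}, for the second term via \eqref{eq:cond} and $ke^{-k^2/m}\le C\sqrt m\,e^{-k/s_2}$. So, up to $O(m^{-1/3})$ in total variation, $\Pb_n(N_2=k)$ is proportional to $u(k)k^{-\beta}e^{-k^2/m}$.

Let $Y_m$ take the value $k/x$, for $k\ge1$, with probability proportional to $k^{-\beta}e^{-k^2/m}$. Comparing Riemann sums with integrals gives $\E\Phi(Y_m)=\E\Phi(Y)+O(x^{\beta-1})$, and $x^{\beta-1}=O(m^{-1/4})$. With \eqref{eq:SY} we conclude that
\begin{equation}\label{eq:cov}
\E f(\bar\mC)-\E f(\cS_d)=\frac{\operatorname{Cov}\big(\Phi(Y_m),u(xY_m)\big)}{\E u(xY_m)}+O(\eta).
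\end{equation}

\emph{Step 3: the case $d\ge3$.}
Put $\varepsilon=\varepsilon(x)$. By \eqref{eq:eps}, $\varepsilon\asymp\varepsilon_{d,m}$ and $cm^{-1/8}\le\varepsilon\le C/\log m$. In particular $\eta=o(\varepsilon)$ uniformly in $d$. Let $\psi(y)=u(xy)/u(x)$. Lemma~\ref{le:u} and \eqref{eq:eps} give
\begin{align*}
0&\le\psi(y)-1\le y^{C\varepsilon}-1\le C\varepsilon y^2&&\text{for }y\ge1,\\
0&\le1-\psi(y)\le C\int_y^1\varepsilon(xt)\,\frac{dt}t\le C\varepsilon y^{-1/3}&&\text{for }2/x\le y\le1 .
\end{align*}
For $1/x\le y<2/x$ we have $0\le1-\psi(y)\le1\le C\varepsilon y^{-1/3}$ as well. Since $\beta\le1/4$, the moments $\E[Y_m^{-1/3}+Y_m^2]$ are bounded. Hence $\E|\psi(Y_m)-1|\le C\varepsilon$, and \eqref{eq:cov} yields the upper bound.

For the lower bound take $f=\frac12e^{-\He}$. Then $\Phi$ is strictly increasing and does not depend on $d$ or $m$. Let $Y_m'$ be an independent copy of $Y_m$. Since $\psi$ increases too,
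\begin{align*}
\operatorname{Cov}(\Phi(Y_m),\psi(Y_m))&=\tfrac12\,\E\big[(\Phi(Y_m)-\Phi(Y_m'))(\psi(Y_m)-\psi(Y_m'))\big]\\
&\ge\Pb(1\le Y_m\le2)\,\Pb(3\le Y_m\le4)\,(\Phi(3)-\Phi(2))\,(\psi(3)-\psi(2)).
\end{align*}
The first three factors are bounded below, and $\psi(3)-\psi(2)\ge c\varepsilon$ by Lemma~\ref{le:u}. So \eqref{eq:cov} yields the lower bound.

\emph{Step 4: the case $d=2$.}
Here $\varepsilon_{2,m}\asymp m^{-1/4}=\eta$. The Catalan asymptotics give $u(k)=\pi^{-1/2}(1+O(1/k))$. Since $\E[1/(xY_m)]=O(x^{-1/2})=O(\eta)$, the upper bound follows from \eqref{eq:cov}.

For the lower bound we use that the large trees are attached at different heights. For a space with root $o$ and measure $\mu$, put $\langle z,z'\rangle=\frac12(\dist(o,z)+\dist(o,z')-\dist(z,z'))$ and
\[
f=\frac15\iint\big(\eta-\langle z,z'\rangle\big)_+\,\mu(dz)\,\mu(dz').
\]
A correspondence of distortion $2\delta$ changes $\langle z,z'\rangle$ by at most $3\delta$. The coupling fails for a pair with probability at most $2\delta$. So $f$ is $1$-Lipschitz. In a tree, $\langle z,z'\rangle$ is the height of the last common ancestor. Let $p_*=1-\E\sum_iV_i^2>0$ for $V\sim\PD(1/2,-1/4)$. Then $\E f(\cS_2)\ge p_*\eta/5$.

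Now sample two uniform vertices $z,z'$ of $\bar\mC$, and use Proposition~\ref{pro:sizes}(2) and Lemma~\ref{le:glue}. With probability tending to $1-p_*$, they lie in the same tree of rank $1$. That tree has size of order $m$. By Aldous' theorem~\cite{Al}, $\langle z,z'\rangle$ is then bounded away from zero in probability, so this case contributes $o(\eta)$.

With probability tending to $p_*$, they lie in different trees of rank $1$. These are attached to two uniformly chosen distinct vertices of a uniform binary tree with $N_2$ vertices, and $N_2/\sqrt m$ has a positive limit. By Aldous' theorem again, there is a constant $\delta\in(0,1)$ such that, for large $m$, $\langle z,z'\rangle\ge\delta\eta$ with conditional probability at least $1/2$. Thus
\[
\E f(\bar\mC)\le\big(p_*(1-\delta/2)+o(1)\big)\,\eta/5,
\]
which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
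For fixed $d$, removing the stem and replacing $n$ by $m$ in the scaling factor costs $O(n^{-1/2})$ in expectation, by Theorem~\ref{te:bound}. Since $\varepsilon_{d,m}\sim2^{-d}n^{-2^{-d}}$, this proves (1).

In general, Lemma~\ref{le:rare} and $R\le m$ show that the stem has $d-O_p(\log^2n)$ vertices. In case (2) we have $m\sim n$. The mass of the stem tends to zero, and its rescaled length tends to $2^{-3/2}\tau$. The crown converges to $\cS_\infty$, because $\varepsilon_{d,m}\to0$ and $\cS_d\convdis\cS_\infty$ by \eqref{eq:SY}. In case (3) the crown has height at most $R+O_p(\sqrt m)=o_p(d)$ by Theorem~\ref{te:bound}, and its mass tends to $1-\rho$.
\end{proof}

\section{A phase diagram for critical stable levels}\label{sec:phase}

\subsection{The general limit}
We return to the setting of Section~\ref{sec:sizes}. Let $m\to\infty$ and $d\to d_\infty\in\{2,3,\dots,\infty\}$. The large trees of rank $j$ have height of order
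\[
h_j=s_j/s_{j+1},
\]
which varies regularly in $m$ with index $\gamma_j=\alpha_1\cdots\alpha_{j-1}(1-\alpha_j)$. Let $J_0$ be the least integer with $\alpha_1\cdots\alpha_{J_0}<1-\alpha_1$. Put
\[
J=\min(J_0,d_\infty),\qquad h=\max(h_1,\dots,h_J).
\]
We assume that $h_j/h\to c_j\in[0,1]$ for each $j\le J$. Any sequence of pairs $(d,n)$ with $d\ge2$ and $m\to\infty$ has a subsequence along which these assumptions hold.

The limit is built as follows. For $j\le J$ take independent sequences $V^{(j)}\sim\PD(\alpha_j,\theta_j)$, where $V^{(j)}=(1,0,0,\dots)$ if $j=d_\infty$. Let $D_j$ be their diversities, and put $M_1=1$ and $M_{j+1}=M_j^{\alpha_j}D_j$. Independently of these, take independent $a_j$-stable trees $\cT_{j,i}$. Let $\cX_{J+1}$ be a single point, and for $j=J,\dots,1$ set
\[
\cX_j=\cX_{j+1}\Big[c_j\big(M_jV_i^{(j)}\big)^{1-\alpha_j}\,\cT_{j,i},\ V_i^{(j)}\Big].
\]
Thus the trees of each rank are glued to points sampled from the mass measure of the next higher rank. This differs from the decorated stable trees of~\cite{SSS}, where spaces are inserted at branch points.

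\begin{theorem}\label{te:phase}
Under these assumptions, $h^{-1}\mC_{d,n}\convdis\cX_1$ in $\mathbb K$. Moreover:
\begin{enumerate}
\item If $d/h\to\tau\in[0,\infty)$, then $h^{-1}\mT_{d,n}$ converges in distribution to $\cX_1$ planted on a segment of length $\tau$.
\item If $d/h\to\infty$ and $d/n\to\rho$, then $d^{-1}\mT_{d,n}$ converges in distribution to $[0,1]$, rooted at $0$ and equipped with $\rho\,\mathrm{Leb}+(1-\rho)\delta_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give length $1/h$ to the inner edges of rank at most $J$, and length $0$ to all other edges. Let $X_j$ be the part of $\mT_{d,n}$ of rank at least $j$, with this pseudo-metric and with the uniform measure on the vertices of rank exactly $j$. Let $X_{J+1}$ be a point if $J=d_\infty$. In the other case $X_{J+1}$ has diameter zero as well.

By Proposition~\ref{pro:sizes}(2) and Skorokhod's representation theorem, we may assume that $N_j/s_j\to M_j$ almost surely for $j\le\min(J+1,d_\infty)$. Condition on all level sizes. Then $X_j$ arises from $X_{j+1}$ by the construction in Lemma~\ref{le:glue}, with $k=N_{j+1}$ and $r=N_j$. By regular variation,
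\[
\frac{N_{j+1}}{B_j(N_j)}\to D_j,\qquad\lambda_r=\frac{N_j}{h\,B_j(N_j)}\to c_jM_j^{1-\alpha_j}.
\]
We apply that lemma for $j=J,\dots,1$. If $j=d_\infty$, the forest is a single tree and we use Duquesne's theorem instead. By \eqref{eq:pd}, averaging over the $D_j$ shows that $X_1\convdis\cX_1$.

Now work on $\cE$, with $K\ge J+1$. A path in the crown contains at most $2R\le2\ell=o(h)$ links. It contains at most $N_{J+1}-1$ inner edges of rank greater than $J$. This number is zero if $J=d_\infty$. Otherwise it is at most $s_{J_0+1}\ell=o(h_1)$, by the choice of $J_0$. The crown has at most $A+R=o(m)$ vertices of rank at least $2$. Hence $\GHP(X_1,h^{-1}\mC_{d,n})\to0$ in probability, which proves the first claim.

Finally, the stem has $d-o_p(h)$ vertices and $h=o(m)$. So (1) and (2) follow as in the proof of Corollary~\ref{co:main}.
\end{proof}

\subsection{The phases}
Only ranks for which $\gamma_j$ is maximal can have $c_j>0$. Ties are decided by the slowly varying factors.

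\subsubsection{The last level dominates}
Suppose that $\gamma_1>\gamma_j$ for all $2\le j\le J$. Then $c_1=1$, all other $c_j$ vanish, and
\[
\cX_1=\cS(\alpha_1,\theta_1,1-\alpha_1,L_{a_1}),
\]
with $L_{a_1}$ the law of the $a_1$-stable tree. After reversing the numbering of the levels, these inequalities are the hypothesis on the indices in \cite[Thm.~5.2]{St23}. They hold automatically when all levels have the same index $a=1/\alpha$. In that case the crown converges to $\cS(\alpha,-\alpha^{d_\infty},1-\alpha,L_a)$, however fast $d$ grows.

\subsubsection{Other levels dominate}
If $c_1=0$, then the trees of rank $1$ shrink to points while carrying all the mass. The limit is a non-trivial tree with a purely atomic measure.

\subsubsection{Coexistence}
If several $c_j$ are positive, then all the corresponding levels are visible in the limit. For example, let $d=2$, let $\xi_2$ have finite variance, and let $\Pb(\xi_1=k)\sim ck^{-1-a}$ with $1<a<2$. Then $\gamma_1=1-1/a$ and $\gamma_2=1/(2a)$.
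\begin{itemize}
\item For $a>3/2$ the limit consists of stable trees glued at their roots, as in~\cite{St23}.
\item For $a<3/2$ it is a randomly rescaled Brownian tree with $\PD(1/a,-1/(2a))$ atoms at independent random leaves.
\item For $a=3/2$ it is a massless, randomly rescaled Brownian tree with a dense family of $3/2$-stable trees attached at such leaves.
\end{itemize}

\end{document}
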